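# Exact Wideband Results for the Noncoherent Capacity of WSSUS Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durisi, Schuster, Bölcskei, and Shamai bounded the noncoherent capacity of peak-limited wide-sense stationary uncorrelated scattering (WSSUS) Rayleigh-fading channels and found its leading term $c/W$ at large bandwidth $W$. We sharpen their results for both of their peak constraints.

Under a peak constraint in time and frequency with peak-to-average ratio $\beta=1$, we prove that i.i.d. uniform-phase signaling achieves capacity exactly for all bandwidths above an explicit threshold, and we compute the next term of the expansion. For $\beta>1$, capacity has no second-order Taylor expansion. The next term has order $W^{-5/3}$ for smooth scattering functions and order $W^{-5/3}(\log W)^{2/3}$ for brick-shaped ones. Its coefficient is the value of a variational problem.

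Under a peak constraint in time only, we obtain the infinite-bandwidth capacity in closed form for a class that contains all separable and all Doppler-symmetric unimodal scattering functions. The formula also holds for the continuous-time channel itself, underspread or not. Viterbi's rate can fall short of capacity by an arbitrarily large factor.

## I. Introduction and Outline

*1) Models for fading channels:* A WSSUS channel is described by its scattering function. Durisi *et al.* [1] replace an underspread WSSUS channel by a diagonal channel on a time-frequency grid. They study its capacity when neither terminal knows the fading realization. We use the same model, and in Section IV we also treat the continuous-time channel without this approximation.

*2) Capacity of noncoherent WSSUS channels:* The wideband behavior depends on the type of peak constraint.

*a) Peak constraint in time:* Viterbi's frequency-shift keying (FSK) rate [2] is a lower bound on the infinite-bandwidth capacity [1, Th. 7]. The upper bound [1, Th. 8] meets it when the scattering function is flat in delay and the grid is critically spaced in frequency. Exact formulas are known for frequency-flat fading [3], [4]. For a delay-separable OFDM model, Bergel and Benedetto [5] give bounds which exploit that channel prediction is best when the signal stays on one subcarrier.

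*b) Peak constraint in time and frequency:* The bounds [1, Ths. 1 and 2] hold at every bandwidth, and [1, Th. 6] gives $C(W)=c/W+o(1/W)$. This extends the low-SNR result of Sethuraman, Wang, Hajek, and Lapidoth [6]. For $\beta=1$ and enough channel memory, phase-shift keying attains the leading term [4], [6]. Later work gives further bounds [5], [7], [8]. We know of no result that identifies the next term, or an optimal input at finite bandwidth, for these channels with memory. Without fading, a single ring is known to be optimal at low SNR [9].

*3) Contributions:*

- For $\beta=1$, we find a capacity-achieving input on an explicit bandwidth range (Theorem 1). In the numerical example of [1], the range is $W\ge63$ MHz.
- We determine the second term of the wideband expansion, for $\beta=1$ (Corollary 2) and for $\beta>1$ (Theorem 3). For brick-shaped scattering and $\beta>1$, we give the coefficient to within a factor of $1.11$.
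- Under a peak constraint in time, we improve both bounds of [1] (Theorems 5 and 6). The new bounds coincide for a large class of scattering functions, in the discretized and in the continuous-time model (Corollary 7).

Our main tools are the duality bound on mutual information, a sharp estimate of the non-Gaussianity of the output on small boxes, and a rearrangement inequality for eigenvalues. Like [1], we also use Szegő's theorem and the link between log-determinants and the minimum mean-square error (MMSE) [10].

*4) Notation:* Logarithms are natural, $D(\cdot\|\cdot)$ is relative entropy, $t_+=\max\{t,0\}$, and $\psi(t)=t-\log(1+t)$. The modified Bessel functions are $\mathrm I_0$ and $\mathrm I_1$. The unit mass at $u$ is $\delta_u$.

## II. Channel and System Model

### A. Continuous-Time Channel

The scattering function $C_{\mathbb H}(\nu,\tau)$ is a probability density, and $q(\nu)=\int C_{\mathbb H}(\nu,\tau)d\tau$ is the power-Doppler profile. Let $x_{\nu,\tau}(t)=x(t-\tau)e^{j2\pi\nu t}$. Given the input $x$, the output is zero-mean proper Gaussian with covariance operator $\mathbf I+\mathbf K_x$, where
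$$\mathbf K_x=\iint C_{\mathbb H}(\nu,\tau)\,x_{\nu,\tau}x_{\nu,\tau}^H\,d\nu\,d\tau .\tag{1}$$
Its law $Q_x$ satisfies $D(Q_x\|Q_0)=\operatorname{tr}\psi(\mathbf K_x)$.

### B. Discretized Channel

Now let $C_{\mathbb H}$ be supported in $[-\nu_0,\nu_0]\times[-\tau_0,\tau_0]$, with spread $\Delta=4\nu_0\tau_0$. The grid parameters satisfy $d_T=2\nu_0T\le1$ and $d_F=2\tau_0F\le1$. The model of [1] is
$$y[k,n]=h[k,n]x[k,n]+w[k,n],\qquad 0\le k<K,\quad 0\le n<N,$$
with bandwidth $W=NF$ and i.i.d. $\mathcal{CN}(0,1)$ noise. The fading is zero-mean proper Gaussian with correlation
$$R[k,n]=\iint C_{\mathbb H}(\nu,\tau)e^{j2\pi(kT\nu-nF\tau)}d\nu\,d\tau .$$
Equation (1) remains valid with $x_{\nu,\tau}[k,n]=x[k,n]e^{j2\pi(kT\nu-nF\tau)}$. We index slots by $i,j,m\in\mathbb Z^2$, write $R_m$ for the correlation, and let $\mathbf R=[R_{i-j}]$.

### C. Power Constraints

Let $P$ be the average power and let $\beta\ge1$. In the discretized channel, $\mathbb E\|x\|^2\le KTP$.

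1. *Peak constraint in time and frequency:* $|x[k,n]|^2\le\beta PT/N$. The capacity is $C(W)=\lim_K\sup I(x;y)/(KT)$.
2. *Peak constraint in time:* $\sum_n|x[k,n]|^2\le\beta PT$. The infinite-bandwidth capacity is $C_\infty=\lim_N\lim_K\sup I(x;y)/(KT)$.
3. *Peak constraint in continuous time:* $x$ vanishes outside $[0,t_0]$, $|x(t)|^2\le\beta P$, and $\mathbb E\|x\|^2\le Pt_0$. Bandwidth is unrestricted, and $C^{\rm ct}_\infty=\limsup_{t_0\to\infty}\sup I(x;y)/t_0$. Our bounds also hold for the limit inferior.

## III. Capacity under a Peak Constraint in Time and Frequency

In this section and in Appendices A–C we rescale the input, so that
$$y_i=\sqrt\rho\,h_ix_i+w_i,\qquad b_i=|x_i|^2\le1,\qquad \rho=\beta PTF/W .$$
Then $\mathbf K_x=\rho\operatorname{diag}(x)\mathbf R\operatorname{diag}(x)^H$.

Consider $M$ slots, an input with $\frac1M\sum_i\mathbb Eb_i=a$, and its output law $Q$. Let $G_a=\mathcal{CN}(0,(1+\rho a)\mathbf I)$. Writing mutual information as a difference of differential entropies gives
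$$I(x;y)=M\log(1+\rho a)-\mathbb E\log\det(\mathbf I+\mathbf K_x)-D(Q\|G_a).\tag{2}$$
The upper bound $U_1$ of [1, Th. 1] discards the last term. Our results come from controlling it.

### A. The Capacity-Achieving Input for $\beta=1$

**Theorem 1.** *Let $\beta=1$, and suppose that*
$$J(\rho):=T\int\log\Big(1+\frac\rho Tq(\nu)\Big)d\nu\le\rho-2\rho^2.\tag{3}$$
*Then i.i.d. inputs uniform on the unit circle achieve capacity. That is, their mutual information $I^*$ satisfies $C(W)=\lim_K I^*/(KT)$. Condition (3) holds in particular when $PTF/W\le\frac14-d_T$.*

*Proof:* Let $Q^*$ be the output law of this input. Every input satisfies $I(x;y)\le\mathbb E\,D(Q_x\|Q^*)$. It therefore suffices to show that $D(Q_x\|Q^*)\le I^*+o(K)$ uniformly in $x$.

*a) Conditioning on the fading:* Since $Q^*$ is invariant under phase rotations of single slots, $D(Q_x\|Q^*)$ depends only on $b=(b_i)$. We may thus average it over i.i.d. uniform phases with $b$ fixed. The subscript $b$ refers to this random input. Then
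$$\begin{aligned}
D(Q_x\|Q^*)&=I_b(x;y)+D(Q_b\|Q^*)\\
&\overset{(a)}{\le} I_b(h;y)+I_b(x;y|h)-\log\det(\mathbf I+\mathbf K_x)+\mathbb E_hD(Q_{b|h}\|Q^*_{|h})\\
&\overset{(b)}{\le} I_{\mathbf 1}(h;y)+\sum_id(b_i)-\log\det(\mathbf I+\mathbf K_x),
\end{aligned}\tag{4}$$
where, for independent $h,w\sim\mathcal{CN}(0,1)$,
$$d(b)=\rho(1+b)-\mathbb E\log\mathrm I_0(2z_b),\qquad z_b=\sqrt\rho\,|h|\,\big|\sqrt{\rho b}\,h+w\big| .$$
Step (a) uses the chain rule and the convexity of relative entropy.

In (b), $I_b(h;y)\le I_{\mathbf 1}(h;y)$ by data processing: multiplying $y_i$ by $\sqrt{b_i}$ and adding noise of variance $1-b_i$ turns the full-power output into the output for $b$. The two terms conditioned on $h$ add up to $\mathbb E\,D(Q_{x|h}\|Q^*_{|h})$. This equals $\sum_id(b_i)$, because $Q^*_{|h}$ has density $\prod_ie^{-\rho|h_i|^2}\mathrm I_0(2\sqrt\rho|h_i||y_i|)$ relative to the noise law.

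For $b=\mathbf 1$, both steps are equalities and (4) equals $I^*$.

*b) The scalar term:* As $\mathrm I_1(2z)\le z\,\mathrm I_0(2z)$, the function $z^2-\log\mathrm I_0(2z)$ is nondecreasing on $[0,\infty)$. Given $h$, the variable $z_b$ is stochastically increasing in $b$. Hence
$$\mathbb E\log\mathrm I_0(2z_1)-\mathbb E\log\mathrm I_0(2z_b)\le\mathbb Ez_1^2-\mathbb Ez_b^2=2\rho^2(1-b),$$
and so
$$d(1)-d(b)\ge(1-b)(\rho-2\rho^2).\tag{5}$$

*c) The determinant:* Let $\mathbf L=\log(\mathbf I+\rho\mathbf R)$ and $\mathbf X=\operatorname{diag}(x)$. For a unit vector $e$ we have $\|\mathbf X^He\|\le1$. Jensen's inequality for the spectral measure of $\mathbf R$ then gives $\log(1+e^H\mathbf K_xe)\ge e^H\mathbf X\mathbf L\mathbf X^He$. Summing over an eigenbasis of $\mathbf K_x$ yields $\log\det(\mathbf I+\mathbf K_x)\ge\sum_ib_iL_{ii}$.

Next, $L_{ii}=\int_0^\rho[\mathbf R(\mathbf I+t\mathbf R)^{-1}]_{ii}\,dt$, and the integrand is the MMSE of $h_i$ given $\sqrt t\,h+w$. For $i=(k,n)$, let $J_k$ be the same integral when only the $K$ observations on subcarrier $n$ are used. Then $L_{ii}\le J_k$.

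Extending these observations to all times and using Wiener's smoothing formula gives $J_k\ge J(\rho)$. Szegő's theorem gives $\sum_kJ_k=KJ(\rho)+o(K)$. Therefore
$$\log\det(\mathbf I+\rho\mathbf R)-\log\det(\mathbf I+\mathbf K_x)\le\sum_i(1-b_i)L_{ii}\le J(\rho)\sum_i(1-b_i)+o(K).\tag{6}$$

*d) Completing the proof:* By (4)–(6),
$$D(Q_x\|Q^*)\le I^*-\big(\rho-2\rho^2-J(\rho)\big)\sum_i(1-b_i)+o(K),$$
which proves the first claim. For the second, Jensen's inequality gives $J(\rho)\le d_T\log(1+\rho/d_T)$. Since $\psi(t)\ge t^2/(2+2t)$, it follows that $\rho-J(\rho)\ge\rho^2/(2d_T+2\rho)$. ∎

### B. Numerical Example

The example in [1] has $\beta=1$, $\nu_0=5$ Hz, $T=0.35$ ms, $F=3.53$ kHz, and $P=2.42\cdot10^7\,\mathrm s^{-1}$, so $d_T=0.0035$. At $\rho=0.48$,
$$d_T\log(1+\rho/d_T)<0.0173<0.0192=\rho-2\rho^2 .$$
Because $\psi(t)/t^2$ is decreasing, (3) then holds for all $\rho\le0.48$. Theorem 1 thus applies for all $W\ge63$ MHz. This range contains the critical bandwidth, which is in the gigahertz range.

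### C. Capacity in the Infinite-Bandwidth Limit

For the rest of this section, $C_{\mathbb H}$ is bounded. Then $\|\mathbf R\|\le S:=\sup C_{\mathbb H}/(TF)$, and
$$\lambda:=\sum_m|R_m|^2=\frac1{TF}\iint C_{\mathbb H}^2<\infty .$$
The first-order coefficient found in [1, Th. 6] can be written as
$$c=\tfrac12\beta^2P^2TF(\lambda a-a^2),\qquad a=\min\{1/\beta,\lambda/2\}.\tag{7}$$

*1) The case $\beta=1$:*

**Corollary 2.** *Let $\beta=1$ and $d_T<1/4$. Then*
$$C(W)=\frac W{TF}\log(1+\rho)-\lim_{K\to\infty}\frac{\log\det(\mathbf I+\rho\mathbf R)}{KT}+O(W^{-3}),\tag{8}$$
*and consequently*
$$C(W)=\frac cW-\frac1{W^2}\bigg[\frac{P^3}3\Big(\iint C_{\mathbb H}^3-T^2F^2\Big)+\frac{P^2TF^2}2\sum_{k,n}\min\{|n|,N\}\,|R[k,n]|^2\bigg]+o(W^{-2}).\tag{9}$$

*Proof:* See Appendix A. ∎

The sum in (9) comes from the two band edges. For brick-shaped scattering with $d_F<1$ it grows like $\log W$, and the second term is asymptotic to $-P^2\log W/(4\pi^2\tau_0\Delta W^2)$. The sum also shows that the agreement to all orders asserted in [1, Lemma 3] generally holds only to first order. The coefficient $c$ is unaffected.

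*2) The case $\beta>1$:* Now only a fraction $a<1$ of the slots should be active. The mechanism is as follows. If active slots form clusters of diameter $L$, the cluster boundaries cost about $\rho^2/L$ per slot. Clustering also makes the output non-Gaussian, which costs about $\rho^4L^2$. The two costs balance at $L=\rho^{-2/3}$.

To make this precise, let $v=a(1-a)$. Let $\mathcal G_a$ be the set of Lipschitz functions $g$ on $\mathbb R^2$ such that $r_g:=v-g$ is square integrable and there are binary random variables $(B_u)_{u\in\mathbb R^2}$ with
$$\mathbb EB_u=a,\qquad\Pr\{B_u=1,\ B_{u'}=0\}=g(u-u').$$
Thus $r_g$ is the covariance function of an on-off pattern. Each such $g$ is even and subadditive, so
$$\phi_g(u)=\lim_{t\downarrow0}g(tu)/t=\sup_{t>0}g(tu)/t$$
is a seminorm. It measures the boundary density of the pattern in direction $u$, a standard fact about random sets [11].

The channel enters through the measures
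$$\mu_L=(\log L)^{-\sigma}\sum_{0<|m|\le L}|m|\,|R_m|^2\,\delta_{m/|m|}$$
on the unit circle. We allow two choices of $\sigma$.

- $\sigma=0$: no assumption is made, and $\mu$ is the increasing limit of $\mu_L$. It is finite, for example, when $C_{\mathbb H}$ is Lipschitz on $\mathbb R^2$.
- $\sigma=1$: we assume that $\mu_L$ converges weakly to a finite measure $\mu$ that is not concentrated on two antipodal points.

Define
$$\gamma=\inf_{g\in\mathcal G_a}\Big\{\frac12\int\phi_g\,d\mu+\frac14\int_{\mathbb R^2}r_g^2\Big\}.\tag{10}$$

**Theorem 3.** *Suppose that $R[1,0]R[0,1]\ne0$ and that $a<1$ in (7). Then*
$$\lim_{W\to\infty}\frac{W^{5/3}}{(\frac23\log W)^{2\sigma/3}}\Big(\frac cW-C(W)\Big)=\gamma\,(\beta P)^{8/3}(TF)^{5/3}.\tag{11}$$
*The constant $\gamma$ is positive, and it is finite if and only if $\mu$ is finite.*

*Proof:* See Appendices B and C. ∎

The condition $a<1$ holds for every $\beta>1$. The condition on $R$ holds whenever $d_T,d_F\le1/2$, because both correlations then have positive real part. Under the grid design rule $T/F=\tau_0/\nu_0$ of [1], this only requires $TF\Delta\le1/4$.

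Taking $\sigma=0$ shows that none of these channels has a second-order Taylor expansion of capacity in $1/W$. Since $U_1(W)=c/W+O(W^{-2})$, equation (11) also gives the exact asymptotic gap between $U_1$ and capacity.

**Corollary 4.** *For brick-shaped scattering with $d_T,d_F<1$ and $\beta>1$, equation (11) holds with $\sigma=1$ and*
$$\gamma=\gamma_0\,\frac{(v/\pi)^{4/3}}{TF\Delta},\qquad 0.825<(3/4)^{2/3}\le\gamma_0\le(3/4)^{1/3}<0.909 .$$

*Proof:* See Appendix C. ∎

## IV. Infinite-Bandwidth Capacity under a Peak Constraint in Time

For a probability density $f$ on the line, put
$$V(f)=\frac1\beta\int\psi(\beta Pf)=P-\frac1\beta\int\log(1+\beta Pf).$$
Viterbi's rate is $V(q)$. In statements about $C_\infty^{\rm ct}$, the scattering function is an arbitrary probability density. It need not be bounded, compactly supported, or underspread.

### A. Lower Bound

It is classical that a linear chirp shears the delay-Doppler plane. Accordingly, let $q_s(\nu)=\int C_{\mathbb H}(\nu+s\tau,\tau)d\tau$.

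**Theorem 5.** *We have $C_\infty\ge V(q_s)$ for all $s\in(F/T)\mathbb Z$, and $C_\infty^{\rm ct}\ge V(q_s)$ for all $s\in\mathbb R$.*

*Proof:* See Appendix D. ∎

### B. Upper Bound

For each $\tau$, let $C^\downarrow(\cdot,\tau)$ be the decreasing rearrangement of $C_{\mathbb H}(\cdot,\tau)$ on $(0,\infty)$. Set $q^\downarrow(u)=\int C^\downarrow(u,\tau)d\tau$.

**Theorem 6.** *Both $C_\infty$ and $C^{\rm ct}_\infty$ are at most $V(q^\downarrow)$.*

*Proof:* We adapt the eigenvalue argument of Li and Yau [12], applying it to each delay separately. Let $x\neq0$ satisfy the peak constraint, and put $E=\|x\|^2$ and $p=\beta P$. Fix $\xi>0$. Let $e_1,\dots,e_d$ be the orthonormal eigenvectors of $\mathbf K_x$ with eigenvalues above $\xi$, and let
$$f(\nu,\tau)=\sum_l|\langle x_{\nu,\tau},e_l\rangle|^2 .$$
Bessel's inequality gives $f\le E$. In continuous time, Plancherel's theorem gives
$$\int f\,d\nu=\sum_l\int|x(t-\tau)|^2|e_l(t)|^2dt\le pd .$$
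In the discretized channel, Parseval's identity and the Cauchy–Schwarz inequality give the same bound:
$$\int_{-1/(2T)}^{1/(2T)}f\,d\nu\le\frac1T\sum_l\sum_k\|x[k,\cdot]\|^2\,\|e_l[k,\cdot]\|^2\le pd .$$
Under these two constraints, $\int C_{\mathbb H}f\,d\nu$ is largest when $f=E$ on a set of measure $pd/E$ where $C_{\mathbb H}(\cdot,\tau)$ is largest. Hence
$$\operatorname{tr}(\mathbf K_x-\xi)_+=\iint C_{\mathbb H}f-\xi d\le\frac Ep\int_0^{pd/E}(pq^\downarrow-\xi)\le\frac Ep\int(pq^\downarrow-\xi)_+ .$$
Since $\psi(t)=\int_0^\infty(t-\xi)_+(1+\xi)^{-2}d\xi$, we obtain $\operatorname{tr}\psi(\mathbf K_x)\le\|x\|^2V(q^\downarrow)/P$. The theorem follows from $I(x;y)\le\mathbb E\,D(Q_x\|Q_0)$ and the average-power constraint. ∎

Call $C_{\mathbb H}$ *aligned with slope $s$* if for every $u>0$ there is a set $A_u$ of measure $u$ with the following property: for almost every $\tau$, the values of $\nu\mapsto C_{\mathbb H}(\nu+s\tau,\tau)$ on $A_u$ are at least its values off $A_u$.

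**Corollary 7.** *If $C_{\mathbb H}$ is aligned with slope $s$, then*
$$C_\infty^{\rm ct}=P-\frac1\beta\int\log\big(1+\beta Pq_s(\nu)\big)d\nu .$$
*If also $s\in(F/T)\mathbb Z$, then $C_\infty$ has the same value.*

*Proof:* Every set $A$ of measure $u$ satisfies $\int_Aq_s\le\int_0^uq^\downarrow$, with equality for $A=A_u$. So $q^\downarrow$ is the decreasing rearrangement of $q_s$, and $V(q_s)=V(q^\downarrow)$. ∎

Separable scattering functions are aligned with slope $0$. So are those that are even and unimodal in $\nu$ for each $\tau$. Uniform densities on tilted ellipses and correlated Gaussian densities are aligned with a nonzero slope.

*1) Comparison with [1]:* For each $u$, Jensen's inequality gives
$$F\int\log\Big(1+\frac{\beta P}FC^\downarrow(u,\tau)\Big)d\tau\le d_F\log\Big(1+\frac{\beta Pq^\downarrow(u)}{d_F}\Big)\le\log\big(1+\beta Pq^\downarrow(u)\big).$$
Integrating over $u$ shows that Theorem 6 is never weaker than [1, Th. 8], and is strictly stronger whenever $d_F<1$. The exact formula in [1] needs $d_F=1$ and a delay-flat scattering function. Corollary 7 needs neither.

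*2) Comparison with Viterbi's rate:* Let $C_{\mathbb H}$ be uniform on $\{|\tau|\le\tau_0,\ |\nu-s\tau|\le\epsilon\}$, where $s=F/T$, $d_F<1$, and $\epsilon$ is small. Take $\beta P=2\epsilon$. Corollary 7 gives the capacity $(1-\log2)P$. In contrast,
$$V(q)\le\tfrac12\beta P^2\int q^2\le\frac{P\epsilon}{2s\tau_0},$$
so the ratio of capacity to Viterbi's rate is unbounded as $\epsilon\to0$.

*3) Linear chirps are not always optimal:* One might conjecture that $C_\infty^{\rm ct}=\sup_sV(q_s)$ for every scattering function. This is false. Let $C_{\mathbb H}$ be uniform on the three translates of $[0,\frac14]\times[0,\epsilon^2]$ by $(0,0)$, $(0,1)$, and $(1,\epsilon)$, with $\epsilon<1/2$. Then $q^\downarrow=4$ on $(0,\frac14)$.

For $|s|\le1/(2\epsilon)$, the contributions of the first and third rectangles to $q_s$ have disjoint supports. For the remaining $s$, the same holds for the first and second. Thus $q_s\le8/3$, and $\sup_sV(q_s)$ is below $V(q^\downarrow)$ by a margin independent of $\epsilon$.

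Now take $x(t)=\sqrt{\beta P}\exp(j\pi\{t\}^2/\epsilon)$ on $[0,t_0/\beta]$, where $\{t\}$ is the fractional part. Each of the three shifts, combined with any delay in $[0,\epsilon^2]$, reproduces $x$ up to a constant phase and an error of energy $O(\epsilon t_0+1)$. Hence $\mathbf K_x$ is within $O(\sqrt\epsilon\,t_0+\sqrt{t_0})$ in trace norm of $4\int_0^{1/4}x_{\nu,0}x_{\nu,0}^Hd\nu$. As $\psi$ is $1$-Lipschitz, Appendix D gives $C_\infty^{\rm ct}\ge V(q^\downarrow)-O(\sqrt\epsilon)$. For small $\epsilon$, this exceeds the rate of every linear chirp.

## V. Conclusions

Under a peak constraint in time and frequency, the wideband capacity behaves differently for $\beta=1$ and $\beta>1$. In the first case uniform-phase signaling is exactly optimal. In the second, the geometry of the on-off pattern produces a fractional power of $W$. Under a peak constraint in time, FSK with a suitable chirp rate is optimal for every aligned scattering function.

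Several questions remain open. We have not evaluated (10) in closed form, and the term in (11) dominates only at very large bandwidth. The results of Section III concern the discretized channel, and for $\beta=1$ they leave out some barely underspread channels with $d_T\ge1/4$. For scattering functions that are not aligned, Theorems 5 and 6 give only bounds.

## Appendix A: Proof of Corollary 2

By Theorem 1 and (2), equation (8) follows once we show that $D(Q^*\|G_1)=O(KN\rho^4)$. Each $y_i$ is $\mathcal{CN}(0,1+\rho)$. Hence $D(Q^*\|G_1)=\sum_iI(y_i;y_{<i})$ for any ordering of the slots.

As in the prediction-based lower bounds of [4], [6], we reveal the past inputs. Write $y_i=x_i\tilde y_i$, where $\tilde y=\sqrt\rho\,h+\tilde w$ is Gaussian and independent of $x$. Let $\hat y_i=\mathbb E[\tilde y_i\mid\tilde y_{<i}]$. Then
$$I(y_i;y_{<i})\le I(|\tilde y_i|;\tilde y_{<i})=I(|\tilde y_i|;|\hat y_i|).$$
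The squared correlation coefficient $t$ of $\tilde y_i$ and $\hat y_i$ is at most $\lambda\rho^2$, since the covariance matrix of $\tilde y_{<i}$ is at least $\mathbf I$.

After normalization, the joint density of the two squared moduli relative to the product of the marginals is $\sum_kt^k\mathrm L_k\otimes\mathrm L_k$, where $\mathrm L_k$ are the orthonormal Laguerre polynomials [13]. Its second moment is $1/(1-t^2)$. Jensen's inequality gives $I(y_i;y_{<i})\le-\log(1-t^2)=O(\rho^4)$, which proves (8).

For (9), expand both logarithms in (8) to third order. As $K\to\infty$,
$$\frac{\operatorname{tr}\mathbf R^2}{KN}\to\sum_{k,n}\Big(1-\frac{|n|}N\Big)_+|R[k,n]|^2 .$$
As $K,N\to\infty$, the two-level Szegő theorem gives $\operatorname{tr}\mathbf R^3/(KN)\to(TF)^{-2}\iint C_{\mathbb H}^3$. ∎

## Appendix B: Non-Gaussianity on a Small Box

**Lemma 8.** *Let $\Lambda$ be a set of $M$ slots and $\pi:\Lambda\to\mathbb Z^2$ a random injection, with $(\pi,x)$ independent of $(h,w)$. Let $Q$ be the law of $y_i=\sqrt\rho\,h_{\pi(i)}x_i+w_i$, $i\in\Lambda$. Suppose $\mathbb Eb_i=a$ for all $i$, and put*
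$$r_{ij}=\operatorname{cov}(b_i,b_j),\qquad X=\sum_{i\ne j}r_{ij}^2 .$$
*As $\eta=\rho+M\rho^2\to0$, the following hold.*

*(i) $D(Q\|G_a)\ge(\frac14-O(\eta))\rho^4(X-2\lambda M)_+$, with an absolute implied constant.*

*(ii) Suppose that $\pi$ is the identity, that the phases of $x$ are i.i.d. uniform and independent of $b$, and that $X/M\to\infty$. Then $D(Q\|G_a)\le(\frac14+o(1))\rho^4X$.*

*Proof of (i):* We may assume $X>0$. Let
$$z_i=\frac{|y_i|^2}{1+\rho a}-1,\qquad U=\frac12\sum_{i\ne j}r_{ij}z_iz_j .$$
Under $G_a$, the $z_i$ are independent with mean $0$ and variance $1$. So $\mathbb E_GU=0$ and $\mathbb E_GU^2=X/2$.

Under $Q$, condition on $(\pi,x,h)$ and put $\xi_i=|h_{\pi(i)}|^2$. The $z_i$ are then independent, with means $\alpha_i=\rho(b_i\xi_i-a)/(1+\rho a)$ and variances $s_i\le1+2\rho\xi_i$. We have $\mathbb E[\xi_i\xi_j\mid\pi,x]=1+|R_{\pi(i)-\pi(j)}|^2$ and $|r_{ij}|\le1$. Therefore
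$$\mathbb E_QU=\frac{\rho^2(X+\theta\lambda M)}{2(1+\rho a)^2}\quad\text{for some }|\theta|\le1.\tag{12}$$
The conditional second moment of $U$ is
$$\frac12\sum_{i\ne j}r_{ij}^2s_is_j+\sum_is_i\Big(\sum_{j\ne i}r_{ij}\alpha_j\Big)^2+\frac14\Big(\sum_{i\ne j}r_{ij}\alpha_i\alpha_j\Big)^2 .$$
By the Cauchy–Schwarz inequality, the last two terms have expectations $O(XM\rho^2)$ and $O(XM^2\rho^4)$. Hence $\mathbb E_QU^2\le(1+O(\eta))X/2$.

We now use the integrated Hammersley–Chapman–Robbins bound of [14]. Taylor's formula for $t\mapsto D(tQ+(1-t)G_a\|G_a)$, followed by the Cauchy–Schwarz inequality, gives
$$D(Q\|G_a)=\int_0^1(1-t)\int\frac{(dQ-dG_a)^2}{t\,dQ+(1-t)dG_a}\,dt\ge\frac{(\mathbb E_QU)^2}{2\max\{\mathbb E_QU^2,\mathbb E_GU^2\}} .$$
Insert (12) and use $(X-\lambda M)_+^2/X\ge(X-2\lambda M)_+$.

*Proof of (ii):* Let $Y=dQ/dG_a-1$, and take all norms with respect to $G_a$. Put $\mathbf A=(\mathbf K_x-\rho a\mathbf I)/(1+\rho a)$, so that $\|\mathbf A\|\le\rho S$ and $\mathbb E\mathbf A=0$. Let $\mathbf A'$ be an independent copy. A Gaussian integral gives
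$$1+\|Y\|_2^2=\mathbb E\det(\mathbf I-\mathbf A\mathbf A')^{-1}=\mathbb E\exp\big(Z+O(M\rho^4)\big),\qquad Z=\operatorname{tr}\mathbf A\mathbf A'.$$
Here $\mathbb EZ=0$ and $|Z|\le M\rho^2S^2$. Explicitly,
$$Z=\frac{\rho^2}{(1+\rho a)^2}\Big[\sum_i(b_i-a)(b_i'-a)+\sum_{i\ne j}|R_{i-j}|^2x_i\bar x_j\bar x_i'x_j'\Big].$$
The uniform phases make the terms of the second sum orthogonal to each other and to the first sum. Thus $\mathbb EZ^2\le\rho^4(X+M+\lambda M)$, and
$$\|Y\|_2^2\le(\tfrac12+o(1))\rho^4X .$$
Note that $\rho^4X\le\eta^2\to0$.

By (12), $\langle Y,\rho^2U\rangle=(\frac12+o(1))\rho^4X$. Also $\|\rho^2U\|_2^2=\frac12\rho^4X$. It follows that $\|Y-\rho^2U\|_2^2=o(\rho^4X)$.

The statistic $U$ is a polynomial of degree four in Gaussian variables, so $\|U\|_4\le9\|U\|_2$ by hypercontractivity [15, Th. 5.10]. For fixed $\epsilon\in(0,1)$, we therefore have
$$\mathbb E_G[Y^2;|Y|>\epsilon]\le2\|Y-\rho^2U\|_2^2+2\rho^4\|U\|_4^2\,G_a(|Y|>\epsilon)^{1/2}=o(\rho^4X).$$
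Finally, $D(Q\|G_a)=\mathbb E_G[(1+Y)\log(1+Y)-Y]$. The integrand is at most $Y^2$ everywhere, and at most $Y^2/(2-2\epsilon)$ where $|Y|\le\epsilon$. Letting $\epsilon\to0$ proves (ii). ∎

## Appendix C: Proofs of Theorem 3 and Corollary 4

Set
$$\Omega=\big(\tfrac23\log(1/\rho)\big)^\sigma,\qquad L=(\Omega/\rho^2)^{1/3}.$$
Then $\Omega\sim(\log L)^\sigma$ and $\rho^2\Omega/L=\rho^4L^2\gg\rho^3$. Moreover, $\rho L\to0$ and $L/N\to0$. Define $\Gamma_\rho$ by
$$\frac{TF}WC(W)=\frac{\rho^2}2(\lambda a-a^2)-\Gamma_\rho\,\rho^4L^2 .$$
Equation (11) states that $\Gamma_\rho\to\gamma$.

For an input on $M$ slots with mean power $a'$, expanding (2) gives, uniformly in the input,
$$\frac{I(x;y)}M=\frac{\rho^2}2\Big(\frac1M\sum_{i,j}|R_{i-j}|^2\,\mathbb Eb_ib_j-a'^2\Big)-\frac{D(Q\|G_{a'})}M+O(\rho^3).\tag{13}$$
For $A>0$, let $\omega_A(u)=(1-|u_1|/A)_+(1-|u_2|/A)_+$.

### 1) Achievability

Assume that $\mu$ is finite, and fix $g\in\mathcal G_a$ and $A>0$. Partition the $K\times N$ block into boxes with sides $(1+o(1))AL$, leaving no slot unused. This is possible because $L/N\to0$.

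In each box, independently of the others, send $x_i=B_{i/L}e^{j\vartheta_i}$ with i.i.d. uniform phases $\vartheta_i$. By independence, the total mutual information is at least the sum over the boxes.

In one box, $g(m/L)\le\phi_g(m)/L$ gives
$$\frac1M\sum_{i,j}|R_{i-j}|^2\,\mathbb Eb_ib_j\ge\lambda a-\sum_m|R_m|^2\min\Big\{1,\frac{\phi_g(m)}L+\frac{2|m|}{AL}\Big\}.$$
In the last sum, the terms with $|m|\le L$ contribute at most $\frac\Omega L\big(\int\phi_g\,d\mu+O(1/A)+o(1)\big)$.

The remaining terms contribute $o(\Omega/L)$. For $\sigma=0$, this follows from $\sum|m||R_m|^2<\infty$. For $\sigma=1$, it follows by summing over dyadic shells, since the sum of $|m||R_m|^2$ over $L<|m|\le2^kL$ is $O(k)+o(\log L)$ uniformly in $k$.

Riemann sums give $X/(ML^2)\to\int\omega_Ar_g^2$, which is positive. By (13) and Lemma 8(ii),
$$\limsup\Gamma_\rho\le\frac12\int\phi_g\,d\mu+\frac14\int r_g^2+O(1/A).$$
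Letting $A\to\infty$ and optimizing over $g$ yields $\limsup\Gamma_\rho\le\gamma$.

### 2) Converse

*a) Reduction to a stationary pattern:* For each $\rho$, choose $K\ge N$ and an input whose mutual information per slot is within $\rho^3$ of capacity. Let $a_\rho\le1/\beta$ be its mean power.

Extend $b$ periodically to $\mathbb Z^2$ and apply a uniformly random cyclic shift. This gives a stationary field $\tilde b$ with mean $a_\rho$. Given $\tilde b$, let $B^\rho_m$, $m\in\mathbb Z^2$, be independent Bernoulli variables with means $\tilde b_m$. Put $g_\rho(m)=\Pr\{B_0^\rho=1,B_m^\rho=0\}$.

The function $g_\rho$ is even and subadditive, and it equals $a_\rho-\mathbb E\tilde b_0\tilde b_m$ for $m\ne0$. Periodization only adds nonnegative terms, so
$$\frac1{KN}\sum_{i,j}|R_{i-j}|^2\,\mathbb Eb_ib_j\le\lambda a_\rho-\sum_m|R_m|^2g_\rho(m).$$

Apply the same random shift to the output. By convexity, this does not increase its divergence from $G_{a_\rho}$. Since $G_{a_\rho}$ is a product measure, the divergence is at least the sum of the divergences on $\lfloor K/\ell\rfloor\lfloor N/\ell\rfloor$ disjoint squares of side $\ell=\lceil AL\rceil$.

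Lemma 8(i) applies to each square, with $\pi$ the random shift. With $r_\rho=a_\rho(1-a_\rho)-g_\rho$, we obtain for every fixed $A$
$$\Gamma_\rho+o(1)\ge\frac{(\lambda a-a^2)-(\lambda a_\rho-a_\rho^2)}{2\rho^2L^2}+\frac L{2\Omega}\sum_m|R_m|^2g_\rho(m)+\frac{1-o(1)}{4L^2}\sum_{m\ne0}\omega_\ell(m)r_\rho(m)^2.\tag{14}$$
All three terms on the right are nonnegative.

*b) Compactness:* Pass to a sequence along which $\Gamma_\rho$ tends to its limit inferior, which we may assume to be finite. The first term of (14) forces $a_\rho\to a$. The second gives
$$\sum_m|R_m|^2g_\rho(m)=O(\Omega/L).\tag{15}$$
Since $R[1,0]R[0,1]\ne0$, subadditivity yields $g_\rho(m)=O(\Omega|m|/L)$. We claim that, uniformly in $m$,
$$g_\rho(m)\le O(|m|/L)+o(1).\tag{16}$$
For $\sigma=0$ this has just been shown.

For $\sigma=1$, choose two open arcs of positive $\mu$-measure whose directions are uniformly nonparallel. In each of the corresponding cones, the points with $|m|\le\sqrt L$ carry weight $\sum|m||R_m|^2$ of order $\Omega$. By (15), each cone therefore contains a point $m'$ with $|m'|\le\sqrt L$ and $g_\rho(m')=O(|m'|/L)$. Every $m$ is an integer combination of these two points plus a remainder of length at most $2\sqrt L$. Subadditivity now gives (16).

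We also have $|g_\rho(m)-g_\rho(m')|\le g_\rho(m-m')$. By (16) and the Arzelà–Ascoli argument, $g_\rho(\lfloor Lu\rfloor)$ converges locally uniformly along a subsequence to a Lipschitz function $g(u)$.

The laws of $(B^\rho_{\lfloor Lu\rfloor})_u$ have a cluster point on the compact space $\{0,1\}^{\mathbb R^2}$. Under it, the variables have mean $a$ and $\Pr\{B_u=1,B_{u'}=0\}=g(u-u')$.

*c) Passing to the limit:* The last term of (14) tends to $\frac14\int\omega_Ar_g^2$. As $A$ is arbitrary, $r_g$ is square integrable, so $g\in\mathcal G_a$.

For the middle term, fix $t>0$ and $\epsilon\in(0,1)$. For $0<|m|\le L^{1-\epsilon}$, let $k=\lceil tL/|m|\rceil$. Subadditivity gives, uniformly in these $m$,
$$g_\rho(m)\ge\frac{g_\rho(km)}k\ge\frac{|m|}L\Big(\frac{g(tm/|m|)}t-o(1)\Big).$$
Hence the middle term has limit inferior at least $\frac{1-\epsilon}2\int t^{-1}g(tu)\,d\mu(u)$. If $\mu$ is infinite, we obtain this from finite partial sums.

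Let $\epsilon\to0$, let $t\to0$ using Fatou's lemma, and let $A\to\infty$. Then (14) gives $\liminf\Gamma_\rho\ge\gamma$, which proves (11).

### 3) The constant

Dilations preserve $\mathcal G_a$. Optimizing over them turns (10) into
$$\gamma=\frac34\inf_{g\in\mathcal G_a}\Big[\Big(\int\phi_g\,d\mu\Big)^2\int r_g^2\Big]^{1/3}.\tag{17}$$
Since $r_g\ge v-\phi_g$,
$$\int r_g^2\ge\int(v-\phi_g)_+^2=\frac{v^4}6\operatorname{area}\{\phi_g\le1\}.\tag{18}$$
In particular, $\phi_g$ is a norm, so $\gamma=\infty$ when $\mu$ is infinite.

Let $\mu$ be finite, and let $\bar\phi$ be the maximum of $\phi_g$ on the unit circle. The area in (18) is at least $\pi/\bar\phi^2$. Also, $\phi_g$ dominates a linear functional of norm $\bar\phi$, so
$$\int\phi_g\,d\mu\ge\bar\phi\min_{|e|=1}\int|e\cdot u|\,d\mu(u).$$
The minimum is positive because $\mu$ is not concentrated on a line. Thus $\gamma>0$.

For an upper bound, switch on the cells of a randomly shifted $s_1\times s_2$ grid independently, each with probability $a$. This gives
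$$\phi_g(u)=v\Big(\frac{|u_1|}{s_1}+\frac{|u_2|}{s_2}\Big),\qquad\int r_g^2=\frac49v^2s_1s_2,\tag{19}$$
so $\gamma<\infty$. This completes the proof of Theorem 3. ∎

### 4) Brick-shaped scattering

Here $R[k,n]=\operatorname{sinc}(d_Tk)\operatorname{sinc}(d_Fn)$, where $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$. For $0<d<1$,
$$\sum_n\operatorname{sinc}^2(dn)=\frac1d,\qquad\sum_{|k|\le L}|k|\operatorname{sinc}^2(dk)\sim\frac{\log L}{\pi^2d^2}.$$
With $\sigma=1$, the points with $|k|,|n|>n_0$ contribute mass $O(1/n_0)$ to $\mu_L$. So $\mu_L$ converges to the measure with total mass $p_1=1/(\pi^2d_T^2d_F)$ on $\pm(1,0)$ and total mass $p_2=1/(\pi^2d_Td_F^2)$ on $\pm(0,1)$.

Let $\phi_1=\phi_g(1,0)$ and $\phi_2=\phi_g(0,1)$. Then
$$\Big(\int\phi_g\,d\mu\Big)^2\ge4p_1p_2\phi_1\phi_2,\qquad\operatorname{area}\{\phi_g\le1\}\ge\frac2{\phi_1\phi_2}.$$
By (18), the bracket in (17) is at least $\frac43p_1p_2v^4$. By (19) with $s_i=p_i$, the value $\frac{16}9p_1p_2v^4$ is attained. Since $(p_1p_2)^{1/3}=\pi^{-4/3}/(TF\Delta)$, Corollary 4 follows. ∎

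## Appendix D: Proof of Theorem 5

We follow the FSK argument of [1, Th. 7], with chirps in place of tones. We use Szegő's theorem in two forms [16].

- For an $\ell\times\ell$ Toeplitz matrix $\mathbf T$ with integrable symbol $f\ge0$, we have $\ell^{-1}\operatorname{tr}\psi(\mathbf T)\to\int\psi(f)$.
- The same limit holds for the operator on $L^2[0,\ell]$ with kernel $\int f(\nu)e^{j2\pi\nu(t-t')}d\nu$, when $f\ge0$ is bounded and integrable.

*1) Orthogonal signaling:* Suppose the output consists of $M$ independent components. A uniformly chosen one has law $Q_1$, and the others have law $Q_0$. Jensen's inequality, applied to the inactive components, shows that the mutual information is at least
$$D(Q_1\|Q_0)-\mathbb E_{Q_1}\log\Big(1+\frac1M\frac{dQ_1}{dQ_0}\Big).$$
If the divergence is finite, this tends to $D(Q_1\|Q_0)$ as $M\to\infty$, by dominated convergence. This limit is known; [1] attributes the underlying fact to Butman and Klass.

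*2) Discretized channel:* Let $s=n_1F/T$ with $n_1\in\mathbb Z$. In a block of $K'$ time slots, send amplitude $\sqrt{\beta PT}$ on the slots $(k,n_0+n_1k)$ for $0\le k<\lfloor K'/\beta\rfloor$. Choose $n_0$ uniformly from $M$ values, independently from block to block. For large $N$, all these signals fit in the band, and their supports are disjoint.

On its support, $\mathbf K_x$ is Toeplitz with symbol $\beta P\sum_{l\in\mathbb Z}q_s((\theta+l)/T)$. Let $N$, $M$, and $K'$ tend to infinity in this order. Step 1, Szegő's theorem, and the superadditivity of $\psi$ give $C_\infty\ge V(q_s)$.

*3) Continuous-time channel:* We first show that $\sup I\ge\operatorname{tr}\psi(\mathbf K_x)$ for every deterministic admissible $x$.

Send $e^{j2\pi lft}x(t)$, with $l$ uniform on $\{1,\dots,M\}$. Modulating $x$ conjugates $\mathbf K_x$ by the same modulation. Let $e_1,\dots,e_d$ be the leading eigenvectors of $\mathbf K_x$, and project the output onto the $Md$ functions $e^{j2\pi lft}e_k(t)$.

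As $f\to\infty$, the Riemann–Lebesgue lemma and the compactness of $\mathbf K_x$ show that the conditional laws of these projections converge to those of Step 1. Mutual information is lower semicontinuous under this convergence. Letting $M\to\infty$ and then $d\to\infty$ proves the claim.

Now take $x(t)=\sqrt{\beta P}\,e^{j\pi st^2}$ on $[0,t_0/\beta]$. Let $C'\le C_{\mathbb H}$ be nonnegative, bounded, and supported where $|\nu|,|\tau|\le\tau_1$. Let $q_s'$ be its sheared profile. Replacing $C_{\mathbb H}$ by $C'$ does not increase any eigenvalue of $\mathbf K_x$. Neither does compressing the operator to $[\tau_1,t_0/\beta-\tau_1]$. The resulting kernel is
$$\beta P\,e^{j\pi s(t^2-t'^2)}\int q_s'(\nu)e^{j2\pi\nu(t-t')}d\nu .$$
The chirp factor is a unitary conjugation. Szegő's theorem therefore gives $C_\infty^{\rm ct}\ge\beta^{-1}\int\psi(\beta Pq_s')$. Letting $C'$ increase to $C_{\mathbb H}$ completes the proof. ∎
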